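\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\des}{des}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
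\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Sub}[1]{\subsection{\textsc{#1}}\leavevmode\par\smallskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1 -- }}
\begin{document}

\title{Cohomology of moduli spaces of sheaves on double curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a double curve, or ribbon, supported on a smooth projective curve $C$. We compute the number of points over a finite field, and the Hodge--Deligne polynomial, of the moduli space of semistable sheaves on $X$, for every generalized rank and degree. The answer is an explicit finite sum indexed by involutions. It involves only the zeta function of $C$ and the degree of the conormal bundle, and its first term is the classical formula for vector bundles on $C$. We also prove that the rational cohomology ring of the moduli space is the same for all double curves with given genus and conormal degree. When the rank and the degree are coprime this holds over $\Z$.
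\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{double curve}, or \emph{ribbon}, is a primitive multiple curve of multiplicity 2 in the sense of C.~B\u anic\u a and O.~Forster \cite{BF} (see also \cite{BE}). The basic example is twice a smooth curve on a smooth surface. In \cite{Dr1}, J.-M.~Dr\'ezet defined the generalized rank and degree of sheaves on such curves and described the torsion free ones. He found that already in generalized rank 3 the moduli spaces of semistable sheaves have many components, which can be nonreduced.

The moduli spaces of generalized rank 2 are studied in \cite{DEL} and \cite{CK}. In arbitrary rank, existence results are given in \cite{Dr2}, and M.~Savarese and F.~Viviani \cite{SV} have determined the irreducible components, the tangent spaces, and the strata that contain stable sheaves. To my knowledge no general result is available on the cohomology of these spaces.

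For a smooth curve the corresponding problem was solved by the recursion of G.~Harder and M.S.~Narasimhan (\cite{HN}, \cite{DR}, \cite{AB}), which was put in closed form by D.~Zagier (\cite{Za}, see also \cite{LR}, \cite{Re1}). For Higgs bundles, see \cite{Sc} and \cite{MS}. A sheaf on a split double curve is a twisted Higgs sheaf $(E,\theta)$ with $\theta^2=0$, but this condition is not preserved by extensions. On a double curve, $\dim\Hom-\dim\Ext^1$ between two semistable sheaves is not determined by their numerical invariants. So the Harder--Narasimhan strata cannot be counted from the numbers of semistable sheaves of lower rank.

The purpose of this paper is to prove a closed formula nevertheless, for every double curve and in every rank and degree. We then show that the cohomology itself is invariant under deformation of the double curve, and we end with the Betti numbers of Dr\'ezet's spaces of generalized rank 3.

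\Sub{Sheaves on double curves}

Let $C$ be a smooth, projective, geometrically connected curve of genus $g\ge0$. A double curve is a scheme $X\supset C$ in which the ideal $L$ of $C$ has square zero and is a line bundle on $C$. Put $\delta=-\deg L$. If $\delta\le 0$ every stable sheaf on $X$ is a sheaf on $C$, so we assume $\delta>0$.

The \emph{class} of a sheaf on $C$ is the pair (rank, degree). The Euler form is
\[\chi\big((r,d),(r',d')\big)=(1-g)rr'+rd'-r'd .\]
The class of a coherent sheaf $\E$ on $X$ is the sum of the classes of $L\E$ and $\E/L\E$. Its two entries are the generalized rank and degree of $\E$. We fix a class $(R,D)$ with $R>0$ and put $\mu=D/R$. Let $M_X(R,D)$ be Simpson's moduli space of semistable sheaves of this class, and $M^s_X(R,D)$ the open subset of geometrically stable ones. Let $M^s_X(R,D;\iota)$ be the stratum on which $L\E$ has class $\iota$. These are the strata of given \emph{complete type} of \cite{SV}. For instance, each moduli space of stable vector bundles on $X$ is such a stratum.

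\Sub{The number of points}\label{introA}

Suppose that $X$ is defined over $\F_q$, and let $Z(z)$ be the zeta function of $C$.

\head{Diagrams}
A \emph{diagram} $(\sigma,\gamma)$ consists of an involution $\sigma$ of $\{1,\dots,n\}$, for some $n\geq1$, and of classes $\gamma_a=(r_a,d_a)$ of nonzero sheaves, such that
\[\gamma_1+\dots+\gamma_n=(R,D),\qquad \gamma_{\sigma(b)}=(r_b,\,d_b-\delta r_b)\quad\text{whenever }\sigma(b)<b .\]
Torsion classes, with $r_a=0$ and $d_a>0$, are allowed. Put
\[p_a=\sum_{c\le a}(d_c-\mu r_c),\qquad y_a=\frac1{a-\sigma(a)}\quad(y_a=0\text{ if }\sigma(a)=a).\]
An index $1\le a<n$ is an \emph{ascent} if $y_a<y_{a+1}$, a \emph{descent} if $y_a>y_{a+1}$, and is \emph{level} if $y_a=y_{a+1}$. Let $\des(\sigma)$ be the number of descents. The diagram is \emph{admissible} if it has no level index and
\[p_a<0\ \text{ at every ascent},\qquad p_a\ge0\ \text{ at every descent}.\]
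There are only finitely many admissible diagrams (Proposition \ref{finite}). Define
\[e(\sigma,\gamma)=-\sum\chi(\gamma_v,\gamma_u),\]
summed over the pairs $u<v$ such that either $y_u\le0\le y_v$, or $y_u,y_v>0$ and $\sigma(u)<\sigma(v)$. For $b\ge\sigma(b)$ define
\[\varphi_b(r)=\mu r-\max\big(p_{b-1},\ p_{\sigma(b)-1}-\delta r\big).\]

\head{Factors attached to $C$}
Put
\[\beta_r=q^{(r^2-1)(g-1)}\frac{|\Pic^0(C)(\F_q)|}{q-1}\prod_{i=2}^rZ(q^{-i}),\qquad
\sum_{s\ge0}\tau_sz^s=\prod_{i\ge1}Z(q^{-i}z)=\Big(\sum_{s\ge0}\bar\tau_sz^s\Big)^{-1}.\]
For $r>0$ and a function $\varphi:\{0,\dots,r\}\to\Q$, let
\begin{multline*}
w\big((r,d),\varphi\big)=\sum_{s,s'}\tau_s\bar\tau_{s'}\,q^{r(s'-s)}\sum_{r_1+\dots+r_k=r}q^{(g-1)\sum_{i<j}r_ir_j}\,\beta_{r_1}\cdots\beta_{r_k}\\
\times\prod_{i=1}^{k-1}\frac{q^{(r_i+r_{i+1})\left(s+R_i(d-s-s')/r-\lceil\varphi(R_i)\rceil\right)}}{q^{-r_i-r_{i+1}}-1}.
\end{multline*}
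Here $k\ge1$, the $r_i$ are positive, and $R_i=r_1+\dots+r_i$. The integers $s,s'$ satisfy $s=0$ or $0<s<\varphi(0)$, and $s'=0$ or $0<s'\le d-\varphi(r)$. In rank zero let $w((0,d),\varphi)=\sum\tau_{d-s'}\bar\tau_{s'}$, where $s'<d$ satisfies the same condition. Finally let
\begin{equation}\label{W}
W(R,D)=\sum_{(\sigma,\gamma)\ \mathrm{admissible}}(-1)^{\des(\sigma)}\,q^{e(\sigma,\gamma)}\prod_{b\ge\sigma(b)}w(\gamma_b,\varphi_b).
\end{equation}
All these sums are finite.

\begin{thmA}
Let $R,D$ be coprime. Then
\[|M_X(R,D)(\F_q)|=(q-1)\,W(R,D).\]
The moduli spaces for the multiples of $(R,D)$ are counted by
\begin{align*}
\log\Big(1-\sum_{k\ge1}W(kR,kD)\,t^k\Big)&=\sum_{j,k\ge1}\frac{|M^s_X(kR,kD)(\F_{q^j})|}{j(1-q^j)}\,t^{jk},\\
\log\Big(1+\sum_{k\ge1}|M_X(kR,kD)(\F_q)|\,t^k\Big)&=\sum_{j,k\ge1}\frac{|M^s_X(kR,kD)(\F_{q^j})|}{j}\,t^{jk}.
\end{align*}
\end{thmA}

The term $n=1$ of \eqref{W} is Zagier's formula for $C$. Neither the choice of $L$ in $\Pic^{-\delta}(C)$ nor the extension class of $X$ appears in the result. For a complex double curve the same formulas give the Hodge--Deligne polynomials (see \ref{proofA}).

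\Sub{Invariance of the cohomology}

These moduli spaces are in general singular and reducible, and their local structure changes with $X$. In generalized rank 3 it already depends on $h^0(L^*)$ \cite[1.4]{Dr1}. Their cohomology does not change.

\begin{thmB}
Fix $g$, $\delta$ and an arbitrary class $(R,D)$ with $R>0$.
\begin{enumerate}
\item The graded ring $H^*(M_X(R,D),\Q)$ is the same, up to isomorphism, for all complex double curves $X$ with invariants $g,\delta$. So are the groups $H^i_c(M^s_X(R,D;\iota),\Q)$. If $R$ and $D$ are coprime, so is the ring $H^*(M_X(R,D),\Z)$.
\item Let $\ell$ be an odd prime. There are algebraic representations $V^i$ of $\GSp_{2g}$ with the following property. For every double curve $X$ with invariants $g,\delta$ over $\F_q$, $\ell\nmid q$, the eigenvalues of Frobenius on $H^i(M_X(R,D)_{\overline\F_q},\Q_\ell)$ are those of the Frobenius element of $C$ acting on $V^i$.
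\end{enumerate}
\end{thmB}

Here $\GSp_0=\mathbb G_m$. In particular the cohomology can always be computed on a split double curve, that is, with square-zero Higgs bundles.

\Sub{The method}

We start from the expression of stability as an alternating sum over flags of destabilizing subsheaves, in the form given by M.~Reineke \cite{Re1}, \cite{Re2}. On a double curve the individual terms can have infinite volume, so they must be regrouped before they are counted.

A sheaf on $X$ with a flag behaves like a filtered complex, and its spectral sequence gives a canonical refinement of the flag. The steps of the refinement are matched by an involution. For vector spaces this is the normal form of S.~Barannikov \cite{Ba} and A.~Melnikov \cite{Me}. We group the flags according to their refinement, and most groups cancel. The main point is that the remaining ones are controlled by a bounded set of diagrams. This follows from identity \eqref{key}, in which all the terms have the same sign. For Theorem B we realize the grouping by a filtration of a complex of constructible sheaves.

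The method is specific to multiplicity 2, and I make no claim for higher multiplicity. In generalized rank $\ge4$ it gives the invariance of the individual Betti numbers, but not their values.

\section{Preliminaries}

\Sub{Canonical subsheaves and stability}

For a coherent sheaf $\E$ on $X$ put $I=L\E$. Let $K\supset I$ be the subsheaf annihilated by $L$, and put $Q=\E/K$ and $H=K/I$. These are sheaves on $C$, and multiplication induces an isomorphism $Q\otimes L\simeq I$. For $F\subset\E$, let $(F:L)$ be the largest subsheaf $F'$ of $\E$ with $LF'\subset F$.

The class is additive in exact sequences and determines the Hilbert polynomial \cite[4.2, 4.3]{Dr1}. For $F$ of class $(r,d)$ put
\[x(F)=d-\mu r .\]
A sheaf of class $(R,D)$ is semistable if and only if $x\le0$ on all its subsheaves.

For a projective family of double curves over a scheme of finite type over $\Z$ or over a field, there is a projective relative moduli scheme whose geometric points are the polystable sheaves (\cite{Si}, \cite{La}). Its formation commutes with base change up to universal homeomorphism. The stack of geometrically stable sheaves is a $\mathbb G_m$-gerbe over an open subscheme of it. Universal homeomorphisms affect neither point counts nor \'etale cohomology, and we will ignore them.

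\Sub{Extensions}

An \emph{affine fibration} is a composition of torsors under vector bundle stacks. If it has dimension $e$, it multiplies the number of $\F_q$-points by $q^e$. Points of stacks are always counted with weight $1/|\Aut|$.

Consider a family $C\subset X$ of double curves over an affine noetherian scheme $T$. Let $A,B$ be coherent sheaves on $C$, with filtrations $(A_u)$, $(B_u)$, $0\le u\le n$, whose quotients are $T$-flat. Let $m:B\otimes L\to A$ be a filtered morphism. A \emph{filtered extension with multiplication $m$} is a filtered $\cO_X$-module $\E$ with compatible exact sequences $0\to A_u\to\E_u\to B_u\to0$, such that $L$ acts through $m$. For $m=0$ the next lemma is the standard ingredient of Green's formula \cite{Gr}; compare \cite{MS}.

\begin{lem}\label{ext}
The filtered extensions with multiplication $m$ form an affine fibration over $T$, of dimension $-\sum_{u\le v}\chi(\gr_vB,\gr_uA)$.
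\end{lem}

\begin{proof}
Let $n=1$. The complex $\RHom_C(B,A)$ on $T$ is perfect of amplitude $[0,1]$. So extensions on $C$ form a vector bundle stack $\fE_0(B,A)$ of dimension $-\chi(B,A)$. The change of rings sequence (cf.\ \cite[2.2.1]{Dr1}) is
\[0\to\Ext^1_C(B,A)\to\Ext^1_X(B,A)\to\Hom(B\otimes L,A)\to\Ext^2_C(B,A)=0 .\]
Hence the extensions with multiplication $m$ form a torsor $\fE_m(B,A)$ under $\fE_0(B,A)$.

For $n>1$ put $A'=A_{n-1}$ and $A''=A/A'$, and similarly for $B$. By induction we may suppose $\E'=\E_{n-1}$ and $\E''=\E/\E'$ given. A map of extensions $\E'\to\E$ is an identification of the images of $\E'$ and $\E$ in $\fE_m(B',A)$. A map $\E\to\E''$ is an identification in $\fE_m(B,A'')$. The composite is zero when the two resulting trivializations in $\fE_0(B',A'')$ agree. So the choices of $\E$ form a fibre of
\[\fE_m(B,A)\longrightarrow\fE_m(B',A)\times_{\fE_0(B',A'')}\fE_m(B,A'').\]
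The corresponding map of complexes has fibre $\RHom_C(B'',A')$, which has no $H^2$. The map is therefore surjective, and its fibres are torsors under $\fE_0(B'',A')$.
\end{proof}

\Sub{Sheaves on the reduced curve}\label{onC}

Let $\Coh_\gamma$ be the stack of coherent sheaves of class $\gamma$ on $C$. It is smooth of dimension $-\chi(\gamma,\gamma)$. The stack of filtered sheaves with quotients of classes $\gamma_1,\dots,\gamma_k$, starting from the subsheaf, is an affine fibration over $\prod\Coh_{\gamma_i}$ of dimension $(g-1)\sum_{i<j}r_ir_j-\omega$, where $\omega=\sum_{i<j}(r_jd_i-r_id_j)$. If the total class is $(r,d)$ with $r>0$, and $z_i=\sum_{j\le i}(d_j-r_jd/r)$, then
\begin{equation}\label{omega}
\omega=\sum_{i=1}^{k-1}(r_i+r_{i+1})z_i=\sum_{i=1}^kr_i(z_{i-1}+z_i).
\end{equation}
Over $\F_q$, the stack of vector bundles of class $(r,d)$ has $\beta_r$ points (Siegel's formula \cite{HN}, \cite{DR}), and $\Coh_{(0,s)}$ has $\tau_s$ points (see \cite{Sc}).

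\section{Flags of sheaves on a double curve}

In this section $\E$ is any coherent sheaf of class $(R,D)$ on $X$. It may have torsion. A \emph{flag} is a chain $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=\E$. Its \emph{members} are $F_1,\dots,F_{k-1}$, and its \emph{steps} are the quotients $G_a=F_a/F_{a-1}$.

\Sub{The canonical refinement}

The \emph{pieces} of a flag are the following sheaves on $C$:
\[J_{ab}=\frac{F_a\cap LF_b}{F_{a-1}\cap LF_b+F_a\cap LF_{b-1}}\quad(a\le b),\qquad H_a=\frac{F_a\cap K}{F_{a-1}\cap K+F_a\cap I}.\]
Between $F_{a-1}$ and $F_a$ insert the increasing sequence
\begin{equation}\label{insert}
F_{a-1}+F_a\cap LF_b\quad(a\le b\le k),\qquad F_{a-1}+F_a\cap(F_c:L)\quad(0\le c<a).
\end{equation}
The successive quotients are
\begin{equation}\label{quot}
J_{aa},\ \dots,\ J_{ak},\quad H_a,\quad J_{1a}\otimes L^{-1},\ \dots,\ J_{aa}\otimes L^{-1}.
\end{equation}
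Up to $H_a$ this follows from the modular law. The subsheaves of the second group in \eqref{insert} contain $F_a\cap K$, so their quotients can be computed after multiplying by $L$. This turns them into the $LF_{a-1}+LF_a\cap F_c$, which gives the last terms.

The flag obtained in this way, with repetitions removed, is the \emph{refinement} of $F_\bullet$. A flag is \emph{adapted} if it equals its refinement, that is, if exactly one term of \eqref{quot} is nonzero for each $a$. An adapted flag has a diagram: $\gamma_a$ is the class of $G_a$, and $\sigma$ exchanges $a$ and $b$ when $J_{ab}\ne0$ and fixes $a$ when $H_a\ne0$. We call $a$ \emph{opening}, \emph{fixed} or \emph{closing} according as $a<\sigma(a)$, $a=\sigma(a)$ or $a>\sigma(a)$. For $b$ closing, $G_{\sigma(b)}\simeq G_b\otimes L$.

\begin{lem}
The refinement of any flag is adapted.
\end{lem}

\begin{proof}
Suppose $J_{ab}\ne0$. It gives two steps $U/U'$ and $V/V'$ of the refinement, with
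\begin{align*}
U'&=F_{a-1}+F_a\cap LF_{b-1}, & U&=F_{a-1}+F_a\cap LF_b,\\
LV'&=LF_{b-1}+F_{a-1}\cap LF_b, & LV&=LF_{b-1}+F_a\cap LF_b .
\end{align*}
The piece of the refinement attached to these two steps is $(U'+U\cap LV)/(U'+U\cap LV')$. The numerator is $U$. The denominator is $U'$, because $F_a\cap LV'=F_a\cap LF_{b-1}+F_{a-1}\cap LF_b$. So this piece fills $U/U'$, and by comparison of classes its twist fills $V/V'$. For the step $U/U'=H_a$ we have $U'+U\cap K=U$ and $U\cap I\subset U'$, so it is a single piece too.
\end{proof}

\Sub{Flags with a given refinement}

An index $a$ is level if and only if $\sigma(a+1)=\sigma(a)+1$, and then $\sigma(a)$ is level as well. Order the three kinds of steps by opening $<$ fixed $<$ closing. An index $a$ which is not level is an ascent if the kind increases from $a$ to $a+1$, or if it stays the same and $\sigma(a)<\sigma(a+1)$. Otherwise it is a descent.

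\begin{prop}\label{sub}
Let $F_\bullet$ be an adapted flag with $n$ steps, and $\Sigma\subset\{1,\dots,n-1\}$. The flag $F^\Sigma$ with members $F_a$, $a\in\Sigma$, has refinement $F_\bullet$ if and only if $\Sigma$ contains every descent and meets $\{a,\sigma(a)\}$ for every level $a$.
\end{prop}

\begin{proof}
The set $\Sigma$ cuts $\{1,\dots,n\}$ into blocks. Let $\{u+1,\dots,v\}$ be a block and $c$ an element of it. Since $F_\bullet$ is adapted, $F_u+F_v\cap LF_w$ induces the whole of $G_c$ if $c<\sigma(c)\le w$, and zero otherwise. Likewise $F_u+F_v\cap(F_w:L)$ induces the whole of $G_c$ if $c\le\sigma(c)$ or $\sigma(c)\le w$, and zero otherwise. Such a subsheaf belongs to $F_\bullet$ exactly when the steps that it fills form an initial segment.

Define the \emph{key} of $c$ to be the pair (kind of $c$, block of $\sigma(c)$), with the lexicographic order. We have just seen that, within a block, the steps of the refinement of $F^\Sigma$ correspond to the values of the key, in increasing order. So this refinement is $F_\bullet$ if and only if the key is strictly increasing on each block.

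This clearly forces the conditions on $\Sigma$. Conversely assume them, and let $a\notin\Sigma$. The key increases from $a$ to $a+1$ if the kind changes, or if $a$ is level. In the remaining case the kinds are equal and $\sigma(a+1)>\sigma(a)+1$. Suppose that $\sigma(a)$ and $\sigma(a+1)$ lie in the same block. There is then no descent between them. So all the steps between them have the same kind and $\sigma$ increases on them, and $\sigma$ takes a value strictly between $a$ and $a+1$. This is absurd.
\end{proof}

An adapted flag is \emph{reduced} if it has no level index.

\begin{lem}\label{red}
Adapted flags correspond bijectively to reduced adapted flags together with a flag in each step $G_b$ with $b\ge\sigma(b)$. The ascents and descents of an adapted flag are those of the associated reduced flag.
\end{lem}

\begin{proof}
Delete all the members of level index. The involution translates each of the resulting blocks onto a block, so the key is constant on blocks and the new flag is adapted. It is reduced, and the description of ascents above shows that they are preserved. The deleted members give flags in $G_b$ and in $G_{\sigma(b)}\simeq G_b\otimes L$. For $b$ closing, the bigraded sheaf of these two flags is concentrated on the diagonal, which means that they coincide. Conversely, inserting a flag of $G_b$ in both steps gives an adapted flag whose new members have level index.
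\end{proof}

\Sub{The stack of adapted flags}\label{stack}

In a flat family of flags, the Hilbert polynomials of the sheaves $\E/(F_a+LF_b)$ are upper semicontinuous. Knowing them is the same as knowing the classes of the pieces. Suppose that they are constant and that the base is reduced. Then all the sheaves constructed above have constant Hilbert polynomial, so they are flat and commute with base change. In particular the refinement exists in the family. Let $\fF(\sigma,\gamma)$ be the reduced stack of sheaves with an adapted flag of diagram $(\sigma,\gamma)$.

\begin{prop}\label{fib}
The map $\fF(\sigma,\gamma)\to\prod_{b\ge\sigma(b)}\Coh_{\gamma_b}$ given by the steps $G_b$ is an affine fibration of dimension $e(\sigma,\gamma)$.
\end{prop}

\begin{proof}
The flag induces filtrations on $I$, $K$, $H$ and $Q$. Thus $Q$ has two filtrations, the images $Q_b$ of the $F_b$ and the $Q^a=(F_a\cap I)\otimes L^{-1}$. We rebuild the flag from its steps in four stages.

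(1) \emph{The bifiltered sheaf $Q$.} Let $b$ be closing and $a=\sigma(b)$. Then $Q_b\cap Q^a$ is an extension of $G_b$ by $Q_{b-1}\cap Q^{a-1}$, and $Q_b$ is its pushout to $Q_{b-1}$. We have $Q_b\cap Q^c=Q_{b-1}\cap Q^c$ for $c<a$, and $Q_b\cap Q^c=Q_{b-1}\cap Q^c+Q_b\cap Q^a$ for $c\ge a$. So passing from $Q_{b-1}$ to $Q_b$ amounts to choosing this extension, which is arbitrary. This accounts for the pairs $u<v$ of closing steps with $\sigma(u)<\sigma(v)$.

(2) \emph{The filtered sheaf $H$.} This accounts for the pairs of fixed steps.

(3) \emph{The filtered extension $K$ of $H$ by $I=Q\otimes L$ on $C$.} By Lemma \ref{ext}, this accounts for the pairs $u<v$ with $u$ opening and $v$ fixed.

(4) \emph{The filtered extension $\E$ of $Q$ by $K$ with multiplication $Q\otimes L=I\subset K$.} This map is filtered, because $\sigma(b)<b$ for $b$ closing. By Lemma \ref{ext}, this accounts for the pairs $u<v$ with $v$ closing and $u$ not closing.

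For any such choices the multiplication is injective. So $K$ and $I$ are the canonical subsheaves of the resulting sheaf $\E$, and its flag has the prescribed pieces.
\end{proof}

\Sub{Finiteness}

\begin{prop}\label{finite}
An admissible diagram satisfies $|p_a|\le\delta R/2$ for all $a$. There are finitely many admissible diagrams.
\end{prop}

\begin{proof}
Let $c>0$. Put $y^c_a=\operatorname{sign}(y_a)$ if $|y_a|\ge c$, and $y^c_a=0$ otherwise. We have $y^c_{\sigma(a)}=-y^c_a$ and $p_0=p_n=0$. Summation by parts gives
\begin{equation}\label{key}
\sum_{a=1}^{n-1}p_a\,(y^c_a-y^c_{a+1})=\sum_{a=1}^ny^c_a\,(d_a-\mu r_a)=\delta\sum_{y_b\ge c}r_b\ \le\ \frac{\delta R}2 .
\end{equation}
Since $y^c_a$ is a nondecreasing function of $y_a$, admissibility makes every term on the left nonnegative. For $c=\max(|y_a|,|y_{a+1}|)$ the term of index $a$ is at least $|p_a|$. This proves the bound. At most $R$ steps have positive rank, and every other step raises $p$ by at least 1. So $n$ is bounded, and so are the $\gamma_a$.
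\end{proof}

\section{The number of points}

Let $\cP(\E)$ be the set of subsheaves $F\ne0,\E$ with $x(F)\ge0$. A flag is \emph{destabilizing} if all its members lie in $\cP(\E)$. This includes the flag with no members. Over $\F_q$ there are finitely many destabilizing flags, and we put
\[m(\E)=\sum_{F_\bullet\ \mathrm{destabilizing}}(-1)^{\text{number of members of }F_\bullet}.\]

\Sub{Support of the alternating sum}\label{supp}

\begin{lem}\label{N}
If $\E$ is not polystable, there is $N\in\cP(\E)$ such that $F\cap N\in\cP(\E)$ for all $F\in\cP(\E)$.
\end{lem}

\begin{proof}
If $\E$ is semistable, take the sum of its stable subsheaves of slope $\mu$. Otherwise $x$ has a positive maximum on the subsheaves of $\E$. Those attaining it are closed under sums; let $N$ be the largest. Then $x(F\cap N)=x(F)+x(N)-x(F+N)\ge x(F)$, with strict inequality unless $F\subset N$. In either case $F\cap N\ne0$.
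\end{proof}

In this situation, given a destabilizing flag, let $F$ be its smallest member not contained in $N$, or $F=\E$ if there is none. Inserting or deleting $F\cap N$ is a sign-reversing involution. So $m(\E)=0$ unless $\E$ is polystable.

\Sub{A computation on the reduced curve}

Let $G$ be a sheaf on $C$ of class $\gamma=(r,d)$. Define $m_\varphi(G)$ in the same way as $m(\E)$, using the flags of $G$ whose members satisfy $\deg F\ge\varphi(\rk F)$.

\begin{lem}\label{wlem}
The sum $\sum_Gm_\varphi(G)/|\Aut G|$ over the sheaves of class $\gamma$ converges absolutely to $w(\gamma,\varphi)$.
\end{lem}

\begin{proof}
Given such a flag, let $G'$ be its smallest member of rank $r$, or $G'=G$ if there is none. Its colength $s'$ satisfies $s'=0$ or $s'\le d-\varphi(r)$. The members above $G'$ form an arbitrary flag of $G/G'$. The Euler form vanishes on torsion sheaves, so the signed count of these quotients with their flags is the coefficient of $z^{s'}$ in $\sum_j(-1)^j(\sum_{s>0}\tau_sz^s)^j$. This is $\bar\tau_{s'}$, which settles the case $r=0$.

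Let $r>0$. If some member of rank $<r$ is not saturated in $G'$, take the largest such member and insert or delete its saturation. This cancels all such flags. In the remaining flags every member contains the torsion subsheaf $T$ of $G'$. Let $s$ be its length. If $s>0$ and $s\ge\varphi(0)$, inserting or deleting $T$ cancels these flags too.

What remains is given by $T$, with $s=0$ or $s<\varphi(0)$, by a flag of subbundles in $G'/T$, and by a flag of $G/G'$. The subbundles have ranks $R_i$ and degrees $\ge\lceil\varphi(R_i)\rceil-s$. By \ref{onC}, the count for given classes is
\[(-1)^{k-1}\tau_s\bar\tau_{s'}\,q^{r(s'-s)}\,\beta_{r_1}\cdots\beta_{r_k}\,q^{(g-1)\sum_{i<j}r_ir_j-\omega},\]
where $\omega$ refers to the flag of $G'/T$. By \eqref{omega} the sum over the degrees is a product of $k-1$ convergent geometric series. Summing them gives $w(\gamma,\varphi)$.
\end{proof}

\Sub{Proof of Theorem A}\label{proofA}

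\begin{prop}
We have $\sum_\E m(\E)/|\Aut\E|=W(R,D)$, the sum being over all sheaves of class $(R,D)$.
\end{prop}

\begin{proof}
Group the destabilizing flags of $\E$ by their refinement $F_\bullet$, and note that $x(F_a)=p_a$. The contribution of $F_\bullet$ is the sum of $(-1)^{|\Sigma|}$ over the subsets $\Sigma$ of $\{a:p_a\ge0\}$ allowed by Proposition \ref{sub}. It equals
\begin{equation}\label{eps}
\varepsilon(\sigma,\gamma)=\prod_{a\ \mathrm{ascent}}\mathbf 1_{p_a<0}\ \prod_{a\ \mathrm{descent}}\big(-\mathbf 1_{p_a\ge0}\big)\prod_{\{a,\sigma(a)\}\ \mathrm{level}}\big(-\mathbf 1_{\max(p_a,p_{\sigma(a)})\ge0}\big).
\end{equation}
Now group the adapted flags by their reduced flag (Lemma \ref{red}). The first two products vanish unless the diagram of the reduced flag is admissible. A subsheaf of class $(r,d)$ of its step $G_b$ gives members on which $x$ takes the values $p_{b-1}+d-\mu r$ and, if $b$ is closing, $p_{\sigma(b)-1}+d-\delta r-\mu r$. The condition in the third product is therefore $d\ge\varphi_b(r)$. This also holds for fixed $b$, since $\delta>0$. Hence
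\[m(\E)=\sum(-1)^{\des(\sigma)}\prod_{b\ge\sigma(b)}m_{\varphi_b}(G_b),\]
summed over the adapted flags of $\E$ with admissible diagram. Sum over $\E$, and apply Proposition \ref{fib} and Lemma \ref{wlem}. The double sum converges absolutely by that lemma and Proposition \ref{finite}.
\end{proof}

The passage to stable sheaves is the argument of \cite{Re2} and \cite{MR}. Stable sheaves of slope $\mu$ over $\F_q$ correspond to closed points of the spaces $M^s_X(kR,kD)$, with the residue field as endomorphism ring. Let $\E=\bigoplus\E_i^{\oplus n_i}$ be polystable, where $\E_i$ has endomorphism ring $\F_{q_i}$. Then $-m(\E)$ is the M\"obius number of a product of lattices of subspaces, namely $\prod(-1)^{n_i}q_i^{n_i(n_i-1)/2}$. Euler's identity reads
\[\sum_{n\ge0}\frac{(-1)^nq^{n(n-1)/2}}{|\GL_n(\F_q)|}\,t^n=\exp\sum_{j\ge1}\frac{t^j}{j(1-q^j)} .\]
Taking the product over all closed points gives the first generating series of Theorem A. Its coefficient of $t$ is the coprime formula. The second series says that the geometric points of the spaces $M_X$ are the finite multisets of stable sheaves. \qed

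\head{Hodge--Deligne polynomials}
Theorem A, applied over all extensions of $\F_q$, expresses each count as a polynomial in the numbers $|\Sym^jC(\F_q)|$, with universal coefficients in $\Q(q)$. By a theorem of N.~Katz \cite{Ka}, two schemes over a finitely generated subring of $\C$ which have the same numbers of points over all finite fields have the same Hodge--Deligne polynomial. After spreading out $X$ and clearing denominators, we conclude that the Hodge--Deligne polynomials are obtained by substituting
\[q=uv,\qquad Z(z)=\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-uvz)} ,\]
with $(u^j,v^j)$ in place of $(u,v)$ for $\F_{q^j}$.

\section{Invariance of the cohomology}

\Sub{Good stacks}

Let $S$ be the scheme of double curves $X$ with invariants $g,\delta$, equipped with a line bundle $\cO_X(1)$ of fixed large degree and a basis of its sections. Starting from $C$, one chooses $\cO_C(1)$, the bundle $L$, a torsor under $T_C\otimes L$ (this is $X$, see \cite{BE}), a lifting of $\cO_C(1)$, and a basis. Each choice is smooth with geometrically connected fibres. So by \cite{DM}, $S$ is smooth over $\Z$ with geometrically connected fibres. Every double curve over a finite or algebraically closed field $k$ occurs at a $k$-point of $S$, because $C$ then has line bundles of every degree. In this section all stacks, products and dimensions are relative to $S$.

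We work in one of two settings: over $\Z[1/\ell]$ with $\ell$ odd and coefficients $\Lambda=\Q_\ell$, or over $\C$ with $\Lambda=\F_\ell$ and $\ell$ arbitrary. We use the six operations on Artin stacks as in \cite{LZ}, where finite diagrams have total complexes. For $f$ of finite type, $f_!$ satisfies base change, the projection formula and excision. It sends $D^{\le0}$ to $D^{\le2e}$ if the fibres have dimension $\le e$, where $e$ may be negative. For an affine fibration of dimension $e$, $f_!\Lambda=\Lambda(-e)[-2e]$. For $f:Y\to S$ we write $\Gamma(Y,A)=f_!A$ and $\Gamma(Y)=f_!\Lambda$.

A bounded above constructible complex on $S$ is \emph{$N$-good} if:
\begin{enumerate}
\item[(i)] the cone of every specialization map between its geometric stalks lies in $D^{\le-N}$;
\item[(ii)] when $\Lambda=\Q_\ell$, every composition factor of the generic stalk of $\mathcal H^i$, for $i>-N$, is a subquotient of some Galois module $H^1(C)^{\otimes a}(b)$.
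\end{enumerate}
This class contains $D^{\le-N}$ and is closed under extensions and direct summands. A complex is \emph{good} if it is $N$-good for all $N$. Its cohomology sheaves are then lisse.

A stack $Y$ is \emph{good} if, for every $N$, all sufficiently large quasi-compact open substacks $U$ have $\dim(Y\setminus U)\le-N$ and $\Gamma(U)$ $N$-good. By excision it is enough to find one such $U$ for each $N$. Products of good stacks, and affine fibrations over good stacks, are good. For stacks of finite type we have two more rules. If two among a stack, a closed substack and its complement are good, so is the third. If $f:Y'\to Y$ has all its $R^jf_!\Lambda$ pulled back from good sheaves on $S$, and $Y$ is good, then so is $Y'$.

The following lemma is essentially known (cf.\ \cite{AB}). We prove it in the form that we need.

\begin{lem}\label{coh}
The stacks $\Coh_{(r,d)}$ are good. Hence so are the $\fF(\sigma,\gamma)$.
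\end{lem}

\begin{proof}
The schemes $\Sym^jC$ and $\Pic^d(C)$ are smooth and proper over $S$, and their cohomology satisfies (ii). So they are good.

Let $r=0$, and use induction on $d>0$. Pairs $(G,s\in H^0(G))$ form a vector bundle of rank $d$ over $\Coh_{(0,d)}$. The locus $s\ne0$ is stratified by affine fibrations over $\Sym^jC\times\Coh_{(0,d-j)}$, $j\ge1$, so it is good. Put $A=\Gamma(\Coh_{(0,d)})$. By excision, $A(-d)[-2d]$ is an extension of $A$ by a good complex. So if $A$ is $N$-good it is $(N+2d)$-good. Being bounded above, it is good.

For $r=1$, the sheaves with torsion of length $s$ form a stratum of codimension $s$. It is an affine fibration over the product of $\Coh_{(0,s)}$ and a $\mathbb G_m$-gerbe over $\Pic^{d-s}(C)$.

Let $r\ge2$. The stack $Y_k$ of pairs $(G,\ s:\cO_C(-k)\hookrightarrow G)$ is an affine fibration over a stack of sheaves of rank $r-1$, so it is good by induction. A Harder--Narasimhan stratum of $\Coh_{(r,d)}$ has codimension $\omega+O(1)$, and $\omega\ge r\max z_i$ by concavity of its polygon. A semistable bundle of rank $r'$ and slope $\mu'$ has $h^1\le r'\max(0,2g-1-\mu')$. For large $k$ this gives $h^1(G(k))\le\max z_i\le\omega/2$ on every stratum. Let $U$ be a large quasi-compact open union of strata. Then $U$ and its preimage in $Y_k$ both have complement of large codimension, uniformly in $k$. For $k\gg0$ this preimage is also open in a vector bundle over $U$, with complement of large codimension. So, for given $N$, $\Gamma(U)$ is $N$-good once $U$ is large.

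The last assertion follows from Proposition \ref{fib}.
\end{proof}

\Sub{The complex of destabilizing flags}

Fix $\iota$. Let $\M$ be the reduced stack of all sheaves of class $(R,D)$ with $L\E$ of class $\iota$. Let $\U\subset\M$ be a quasi-compact open substack containing the semistable locus. The destabilizing flags with $j$ members form a projective morphism $\pi_j:Y_j\to\U$, and $Y_j$ is empty for large $j$. Deletion of members makes $Y_\bullet$ an augmented semi-simplicial stack. Let $\B$ be the total complex of
\[\Lambda\longrightarrow\pi_{1*}\Lambda\longrightarrow\pi_{2*}\Lambda\longrightarrow\cdots .\]

Suppose that a constructible function on the $Y_j$, with values in a totally ordered set, cannot increase under specialization or under deletion of a member. Its sublevel sets are closed semi-simplicial substacks, so it defines a finite filtration of $\B$. Each graded piece is the total complex of the $\pi_{j!}\Lambda$ of a level set. Only the deletions that preserve the function contribute to its differential.

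\begin{lem}\label{acyc}
The stalk of $\B$ vanishes at every geometric point $\E$ which is not polystable. On the stable locus $\B=\Lambda$.
\end{lem}

\begin{proof}
The second assertion is clear. For the first, use proper base change, and take $N$ and $F$ as in \ref{supp}. Let $i$ be the number of members not contained in $N$, and $h$ the Hilbert polynomial of $F\cap N$. The pair $(i,-h)$, ordered lexicographically, cannot increase under specialization or deletion. In a graded piece only members contained in $N$ are deleted. Filter it further by the number of members different from $F\cap N$. What is left of the differential is the deletion of $F\cap N$. This is a proper map, bijective on geometric points, from the flags containing $F\cap N$ to the others. It induces an isomorphism on $H^*_c$.
\end{proof}

In particular $\Gamma(\U,\B)$ does not depend on $\U$.

\begin{lem}\label{nu}
There is a constructible function $\nu$ on the $Y_j$, with values in a totally ordered set, such that:
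\begin{enumerate}
\item $\nu$ cannot increase under specialization, and it drops if the class of a piece changes;
\item $\nu$ cannot increase under deletion of a member, and it is preserved exactly when the refinement is preserved.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be one of the additive functions $h_1(r,d)=r$ and $h_2(r,d)=d+Mr$. Only finitely many classes occur over $\U$. We take $M$ so large that $h_2$ orders them as their Hilbert polynomials do, and is positive on the nonzero ones. For a flag with $k$ steps put
\[t_a=h(F_a\cap K)+h(LF_a),\qquad\rho_{ab}=h(F_a+LF_b)-h(F_a)\qquad(0\le a,b\le k),\]
and, for $s,t\in[0,t_k]$,
\[\rho(s,t)=\max_{a,b}\big(\rho_{ab}-(s-t_a)_+-(t_b-t)_+\big).\]
The number $t_a$ depends only on the subsheaf $F_a$. So the refinement cuts $[0,t_k]$ into intervals, one for each of its steps, and matched steps give intervals of equal length. Let $\theta$ be the partial map translating each closing interval onto the matching opening interval. We claim that
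\begin{equation}\label{rho}
\rho(s,t)=\text{length of }\{z\le t:\theta(z)>s\}.
\end{equation}
Call the right side $\rho'$. It equals $\rho_{ab}$ at $(t_a,t_b)$. It is nonincreasing in $s$, nondecreasing in $t$, and 1-Lipschitz in each. Hence $\rho'\ge\rho$. By \eqref{quot}, in each $[t_{a-1},t_a]$ the opening intervals come first, with $\theta^{-1}$ increasing on them, and the closing intervals come last, with $\theta$ increasing on them. So on $[t_{a-1},t_a]$, as a function of $t$, $\rho'$ is first constant and then of slope $1$. As a function of $s$ it is first of slope $-1$ and then constant. We can therefore move $t$, and then $s$, to an endpoint, and we get $\rho'\le\rho$. This proves \eqref{rho}.

Let $\nu_i=\iint\rho$ for $h=h_i$, and let $n$ be the number of steps of the refinement. Put $\nu=(\nu_1,\nu_2,n)$, ordered lexicographically.

Under specialization the $\rho_{ab}$ can only drop. For $h_1$ the $t_a=h_1(F_a)$ are constant. Since $\rho$ is continuous and $\rho(t_a,t_b)=\rho_{ab}$, the number $\nu_1$ drops unless the ranks of all the pieces are constant. If they are constant, then for $h_2$ the $t_a=h_2(F_a)-\delta\rk LF_a$ are constant, and $\nu_2$ drops unless the classes of all the pieces are constant. In that case $n$ is constant too. This proves (1).

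Under deletion the maximum defining $\rho$ is taken over a smaller set, and pieces can only merge. So no component of $\nu$ increases. If the refinement is preserved, so is $\nu$, by \eqref{rho}. Conversely suppose that $\nu$ is preserved. By \eqref{rho} for $h_2$, the map $\theta$ is unchanged. So, on the steps of the old refinement, the key is nondecreasing in each block of the new flag. As $n$ is unchanged, no two steps in a block have the same key. By the proof of Proposition \ref{sub}, the two flags have the same refinement.
\end{proof}

\begin{prop}\label{Bgood}
The complex $\Gamma(\U,\B)$ is good.
\end{prop}

\begin{proof}
Filter $\B$ by $\nu$. By Lemma \ref{nu}(1), the classes of the pieces are locally constant on each level set. By \ref{stack} and Proposition \ref{sub}, the level set is thus a disjoint union of copies of stacks $\fF(\sigma,\gamma)_{|\U}$, one for each allowed subset $\Sigma\subset\{a:p_a\ge0\}$. By Lemma \ref{nu}(2), the deletions that contribute are the identity maps between such copies. So the graded pieces of $\Gamma(\U,\B)$ are direct sums of complexes
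\[\Gamma\big(\fF(\sigma,\gamma)_{|\U}\big)\otimes A(\sigma,\gamma),\]
where $A(\sigma,\gamma)$ is the simplicial cochain complex spanned by the allowed sets $\Sigma$, placed in degree $|\Sigma|$.

This complex is a tensor product, with one factor for each factor of \eqref{eps}. An ascent gives $\Lambda$ if $p_a<0$, and the acyclic complex $\Lambda\to\Lambda$ otherwise. A descent gives $\Lambda[-1]$ or $0$. A level pair gives $0$, or $\Lambda[-1]$, or a surjection $\Lambda^2\to\Lambda$ in degrees $1,2$. So $A(\sigma,\gamma)$ is acyclic if $\varepsilon(\sigma,\gamma)=0$. Otherwise it is $\Lambda[-j]$ with $j<n$.

We claim that for every $N$ only finitely many diagrams satisfy
\[\varepsilon(\sigma,\gamma)\ne0\qquad\text{and}\qquad2\dim\fF(\sigma,\gamma)+n>-N .\]
A diagram with $\varepsilon\neq0$ is obtained from one of the finitely many admissible diagrams by subdividing each $\gamma_b$, with all proper partial sums $(r,d)$ satisfying $d\ge\varphi_b(r)$. A torsion class has finitely many subdivisions. For a class of positive rank, the numbers $z_i$ of \eqref{omega} are bounded below. The total length of the torsion steps is $\sum_{r_i>0}(z_{i-1}-z_i)\le\omega+O(1)$. So there are at most $\omega+O(1)$ steps, and there are finitely many subdivisions with bounded $\omega$. By \ref{onC} and Proposition \ref{fib}, the subdivision changes the dimension by $-\omega+O(1)$. It thus changes $2\dim\fF+n$ by at most $-\omega+O(1)$, and the claim follows.

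Fix $N$. By Lemma \ref{coh}, the finitely many diagrams of the claim contribute $N$-good complexes once $\U$ is large enough. All the other diagrams contribute objects of $D^{\le-N}$. So $\Gamma(\U,\B)$ is $N$-good, and it does not depend on $\U$.
\end{proof}

\Sub{Proof of Theorem B}

We now drop $X$ from the notation for the relative moduli schemes over $S$.

\begin{prop}\label{Mgood}
For $\Lambda=\Q_\ell$, the schemes $M^s(R,D;\iota)$ and $M(R,D)$ are good. For $\Lambda=\F_\ell$ the same holds if $R$ and $D$ are coprime.
\end{prop}

\begin{proof}
Let $\Lambda=\Q_\ell$, and use induction on $R$. Stratify $M(R,D)$ by the multiset $\lambda$ of pairs $(\alpha_i,n_i)$, where $\bigoplus\E_i^{\oplus n_i}$ is the polystable sheaf and $\alpha_i$ is the class of $\E_i$. Let $P_\lambda\subset\prod M^s(\alpha_i)$ be the open subset of pairwise distinct sheaves. The direct sum morphism $\prod M(\alpha_i)\to M(R,D)$ is finite, and $P_\lambda$ is the preimage of the stratum $M_\lambda$. So $M_\lambda$ is locally closed, and is the quotient of $P_\lambda$ by a finite permutation group.

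Suppose that $M_\lambda$ is not the stable stratum. Products of the $M^s(\alpha_i;\iota_i)$ are good by induction. Removing the diagonals, by a second induction on the number of factors, we see that $P_\lambda$ is good. So is its part $P_{\lambda,\iota}$ on which $\sum n_i\iota_i=\iota$. Taking invariants shows that $M_\lambda$ is good.

The polystable sheaves in $\M$ over $M_\lambda$ form a locally closed substack. After base change to $P_{\lambda,\iota}$ it is defined by $\dim\Hom(\E_i,\E)\ge n_i$. With its reduced structure it is a gerbe over $P_{\lambda,\iota}$, locally the classifying stack of $\prod\GL_{n_i}$. Over it, each $Y_j$ is a disjoint union of gerbes, locally classifying stacks of parabolic subgroups. These groups are connected, so the sheaves $R^if_!\Lambda$ on $P_{\lambda,\iota}$ are sums of Tate twists. Taking invariants again, we see that $\Gamma(-,\B)$ is good on each strictly polystable stratum.

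By Lemma \ref{acyc} and Proposition \ref{Bgood}, the stable locus $\M^s\subset\M$ is therefore good. For $k\gg0$ it carries the vector bundle with fibres $H^0(\E(k))$, of weight one. The complement of its zero section is good, and is a Brauer--Severi scheme over $M^s(R,D;\iota)$. The complex $\Gamma(M^s(R,D;\iota))$ is a direct summand of $\Gamma$ of this scheme, so it is good. Hence all the strata of $M(R,D)$ are good.

Let $\Lambda=\F_\ell$, with $R,D$ coprime. There are no strictly polystable sheaves, so $\M^s$ is good. \'Etale locally on $S$ there are line bundles $A$ on $X$ of any degree $a$ on $C$. The line bundle $\det R\Gamma(\E\otimes A)$ on $\M^s$ has weight $D+R(1-g+a)$, so some product of these bundles and their inverses has weight one. The complement of its zero section is $M^s(R,D;\iota)$. Condition (i) is \'etale local, so this scheme is good, and so is $M(R,D)$.
\end{proof}

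Let $f:M(R,D)\to S$ be the projection, which is proper. By Proposition \ref{Mgood} and the comparison theorem, $\bigoplus R^if_*\Q$ is a locally constant sheaf of rings on the connected manifold $S(\C)$. The same argument applies to $H^*_c$ of the strata. In the coprime case, the specialization maps of $Rf_*\Z$ are maps of perfect complexes of abelian groups which are isomorphisms modulo every prime. So they are isomorphisms. This proves (1).

The monodromy of $H^1(C,\Q_\ell)\oplus\Q_\ell(-1)$ on $S$ is Zariski dense in $\GSp_{2g}$. Indeed the mapping class group surjects onto $\mathrm{Sp}_{2g}(\Z)$, and the cyclotomic character has infinite image. By (i) and (ii), the semisimplification of the lisse sheaf $R^if_*\Q_\ell$ is thus attached to an algebraic representation $V^i$. Restricting it to an $\F_q$-point of $S$ gives (2). \qed

\section{Sheaves of generalized rank 3}

We return to the spaces studied in the last section of \cite{Dr1}. Let $g\ge2$, and let $D$ be prime to 3. We write $P(Y)$ for the Poincar\'e polynomial in the variable $t$, and $M_C(3,D)$ for the moduli space of stable bundles on $C$.

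\Sub{Betti numbers}

In this rank there is a direct computation, modelled on that of P.~Gothen for Higgs bundles \cite{Go}.

\begin{prop}\label{rank3}
For every complex double curve,
\[P(M_X(3,D))=P(M_C(3,D))+(1+t)^{4g}\sum_{k,j}t^{4g-4+2k}\,P(\Sym^jC)\,\frac{t^{2j}-t^{4\delta+2g-2-2k-4j}}{1-t^2},\]
where $k>0$ is prime to $3$ and $0\le j<\delta-2k/3$.
\end{prop}

\begin{proof}
Let $\E$ be torsion free with $I\ne0$. Then $K$ and $Q$ are bundles of ranks 2 and 1. Let $V$ be the saturation of $I$ in $K$. As in \cite[9.1.2]{Dr1}, $\E$ is stable if and only if the line subbundles of $K$ have degree $<\mu$ and the quotient line bundles of $\E/V$ have degree $>\mu$. Put $k_+=3\deg Q-D$ and $k_-=D-3\deg V$, so that $x(K/V)=(k_--k_+)/3$. Both $k_+$ and $k_-$ are lower semicontinuous, and they are positive on stable sheaves. Stratify by $k=\min(k_+,k_-)$. The residue of $k$ modulo 3 tells which of the two it is.

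Suppose $k=k_+$. Then $x(K/V)>0$, and the condition on $\E/V$ is automatic. The inclusion $I\subset K$ is a section of the bundle $K\otimes I^{-1}$, of degree $d=2\delta-k$. The remaining conditions say that its line subbundles have degree $<d/2+k/6$, and that the section has fewer than $d/2-k/6=\delta-2k/3$ zeros. These are the stable pairs of M.~Thaddeus with parameter $k/6$. By \cite[\S\S3--4]{Th}, applied over $\Pic^d(C)$, they form a smooth projective variety with Poincar\'e polynomial
\[(1+t)^{2g}\sum_{0\le j<\delta-2k/3}P(\Sym^jC)\,\frac{t^{2j}-t^{2d+2g-2-4j}}{1-t^2}.\]
We have $\Hom(Q,K)=0$. By Lemma \ref{ext}, the stratum is an affine bundle of rank $-\chi(Q,K)=2g-2+k$ over the product of this variety and a Picard variety of $C$. If $k=k_-$, the map $(\E/V)\otimes L\to V$ gives the same description after dualizing. All the strata have pure $H^*_c$, so their Betti numbers add up.
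\end{proof}

The stratum of index $k$ has dimension $5g+2\delta-4$, in agreement with \cite[9.2.1]{Dr1}.

\Sub{Comparison with the general formula}

Take $\delta=1$ and $D=2$. Apart from $n=1$ there are two admissible diagrams:
\[\begin{array}{c|c|c|c}
\sigma&\gamma_1,\gamma_2,\gamma_3&(p_1,p_2)&\text{term of \eqref{W}}\\ \hline
(1\,3)&(1,0),\ (1,1),\ (1,1)&(-2/3,\,-1/3)&q^{3g-1}\beta_1^2\\
(2\,3)&(1,1),\ (1,0),\ (1,1)&(1/3,\,-1/3)&-q^{2g-1}\beta_1^2
\end{array}\]
Theorem A gives
\[|M_X(3,2)(\F_q)|=|M_C(3,2)(\F_q)|+|\Pic^0(C)(\F_q)|^2\,q^{2g-1}\,\frac{q^g-1}{q-1}.\]
The last term counts the single stratum $k=1$ of Proposition \ref{rank3}.

\end{document}
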